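\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Bl}{\operatorname{Bl}}

\title[Optimal locality of operators with non-trivial index]{Optimal locality of unitary operators and projections with non-trivial index on $\mathbb{Z}^d$}
\author{Claude}
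\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On $\Z$, every value of the index is attained by a unitary operator of finite propagation. This fails on $\Z^d$ for $d\ge2$, and we determine by how much, without assuming periodicity. If a unitary operator ($d$ odd) or a projection ($d$ even) on $\ell^2(\Z^d)\otimes\C^N$ is within $\epsilon$ of an operator of propagation $r$, then its index is $O(Nr^d/\log^{\lfloor d/2\rfloor}(1/\epsilon))$, and this bound is sharp. A non-zero index is compatible with the decay $\exp(-c\sum_j|x_j-y_j|^{\alpha_j})$ of the matrix entries if and only if $\sum_j1/\alpha_j\ge\lfloor d/2\rfloor$. In particular, the optimal decay on $\Z^3$ is $\exp(-c|x-y|^3)$, and only aperiodic operators attain it. The obstruction comes from Borel classes of non-unitary flat bundles.
\end{abstract}

\maketitle

\section{Introduction}

Index theory on non-compact spaces starts from operators of finite propagation and then completes them to a Roe algebra. The same step appears in physics. A quantum walk has finite propagation, whereas the operator describing the ground state of a topological insulator is only a norm limit of such operators. It is thus a basic problem to understand what the completion adds.

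On $\Z$, it adds no topology. Gross, Nesme, Vogts and Werner \cite{GNVW} classified finite propagation unitary operators by an integer index. Kato, Kishimoto and Tsutaya determined the homotopy type of the group of these operators \cite{KKT1}, and showed that the unitary group of the uniform Roe algebra has the same homotopy type \cite{KKT2}.

On $\Z^d$, there is again an integer index. It is defined for unitary operators if $d$ is odd and for projections if $d$ is even, and it is the strong invariant of complex topological insulators \cite{PS2}. For $d\ge2$ it conflicts with finite propagation. This was shown for periodic operators in \cite{BK,CMST,Re}, and without periodicity in dimension two in \cite{KF,SR}. These results are qualitative. On the quantitative side, Jian, Gu and Qi \cite{JGQ} bounded the Chern number of a periodic projection in the plane by its mean hopping range. Bezrukavnikov and Kapustin \cite{BK} excluded superexponential decay for Chern insulators with a periodic Hamiltonian of finite range. Neither result says how close to finite propagation an operator with non-zero index can be.

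We answer this question in every dimension. Throughout, $d\ge2$ and
\[
m=\lfloor d/2\rfloor .
\]
For $r\in[1,\infty)^d$, an operator $T=(T_{xy})$ on $\ell^2(\Z^d)\otimes\C^N$ has \emph{propagation $\le r$} if $T_{xy}=0$ unless $|x_j-y_j|\le r_j$ for all $j$. By an \emph{insulator} we mean a norm limit of finite propagation operators which is unitary if $d$ is odd, and is an orthogonal projection if $d$ is even. An operator is \emph{periodic} if it commutes with a finite index subgroup of the translations.

\begin{theorem}\label{main 1}
There is a constant $C$, depending only on $d$, such that the following hold for all $N$, $r$ and $0<\epsilon\le1/8$.
\begin{enumerate}
\item If an insulator $X$ on $\ell^2(\Z^d)\otimes\C^N$ is within $\epsilon$ in norm of an operator of propagation $\le r$, then
\[
|\ind X|\le C\,\frac{Nr_1\cdots r_d}{(\log(1/\epsilon))^m}.
\]
\item If $r_1,\ldots,r_d\ge C$, then every integer of absolute value at most $C^{-1}Nr_1\cdots r_d/(\log(1/\epsilon))^m$ is the index of such an insulator.
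\end{enumerate}
\end{theorem}

Theorem \ref{main 1} gives the optimal relation between the two parameters $\epsilon$ and $r$ of quantitative $K$-theory \cite{OY} for this index, at a given matrix size. It also has a version on $L^2(\R^d)$, in which the number of orbitals is replaced by the density of states (Corollary \ref{continuum}).

Theorem \ref{main 1} concerns one scale at a time. Our second theorem concerns the tail of a single operator. For $\alpha\in(0,\infty)^d$, we call $X$ \emph{$\alpha$-local} if, for some $C,c>0$,
\[
\|X_{xy}\|\le C\exp\Big(-c\sum_{j=1}^d|x_j-y_j|^{\alpha_j}\Big)\qquad(x,y\in\Z^d).
\]

\begin{theorem}\label{main 2}
If $\sum_j1/\alpha_j<m$, then every $\alpha$-local insulator has index zero. If $\sum_j1/\alpha_j\ge m$, then every integer is the index of an $\alpha$-local insulator on $\ell^2(\Z^d)$.
\end{theorem}

For $d=2$, the condition is the one in the uncertainty principles of Hardy, Morgan and Gelfand--Shilov \cite{GS}. In the isotropic case, the fastest possible decay is $\exp(-c|x-y|^{d/m})$, with the following exponents.
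\[
\begin{array}{c|ccccccc}
d&2&3&4&5&6&7&\cdots\\\hline
d/m&2&3&2&5/2&2&7/3&\cdots
\end{array}
\]
A short argument with complex quasi-momenta shows that a periodic operator with non-zero index cannot decay faster than every Gaussian (Proposition \ref{periodic}). So in odd dimensions the optimal operators are necessarily aperiodic, and band theory predicts the wrong threshold.

The proof of Theorem \ref{main 1} (1) uses non-abelian flat connections in place of complex quasi-momenta. Let $d$ be odd and $q\approx\log(1/\epsilon)$. We move the operator to a $d$-manifold carrying a flat bundle with non-zero Borel class, and couple it to symmetric powers of degree $O(q)$ of this bundle. We then take the logarithm of the modulus of a determinant, divided by the rank of the bundle. Counting dimensions shows that this quantity is $O(Nr_1\cdots r_d\,q)$. On the other hand, it hardly changes when the manifold is enlarged. In the limit, its $(m+1)$-st finite difference in the degree is a non-zero constant times $q^{m+1}\ind X$.

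Several ideas here come from elsewhere. Moving lattice systems along immersions is Kirby's torus trick, as used in \cite{FH,Ha}. The appearance of a Chern--Simons term in a determinant is the parity anomaly \cite{GJK}, and the growth along symmetric powers is analogous to M\"uller's asymptotics of analytic torsion \cite{Mu}. The operators of Theorem \ref{main 2} are built scale by scale, in the spirit of entanglement renormalization \cite{SM}.

We leave two problems open. The first is to find the thresholds for the higher homotopy groups of the unitary group, that is, for continuous families of operators. The second is to find them for the $\Z/2$-valued indices of the real symmetry classes.

\section{Index theory}

This section recalls the index and expresses it as a sum over lattice polygons. We write $\ii=\sqrt{-1}$.

\subsection{Index}

For a Hilbert space $V$, the \emph{Roe algebra} of $\ell^2(\Z^d)\otimes V$ is the norm closure of the bounded finite propagation operators with compact entries. Let $\gamma_1,\ldots,\gamma_d$ generate an irreducible representation of the complex Clifford algebra, and let $F$ be the sign of the multiplication operator $\sum_j(x_j+\frac12)\gamma_j$. This is a Fredholm module over the Roe algebra, graded if $d$ is even. The \emph{index} is its pairing with $K$-theory. For instance, if $d$ is odd, $V=\C^N$ and $u$ is invertible, then $\ind u$ is the Fredholm index of $F_+uF_+$, where $F_+=(1+F)/2$.

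We use the following standard properties; see \cite[Chapters 8 and 9]{HR}.
\begin{itemize}
\item The index is additive, homotopy invariant and translation invariant. It vanishes on operators of propagation zero. In particular, $\ind U^*=-\ind U$ and $\ind(1-P)=-\ind P$.
\item The index is multiplicative for external products. Thus
\begin{equation}\label{product}
\ind(P\otimes P')=\pm\ind P\cdot\ind P',\qquad
\ind(\pm S\otimes P+1\otimes(1-P))=\pm\ind P,
\end{equation}
where $S$ is the left shift on $\ell^2(\Z)$.
\item The index is invariant under \emph{blocking}, that is, under regarding $b$ consecutive sites in the $j$-th direction as one site with fibre $V^{\oplus b}$. Indeed, up to a locally compact perturbation, blocking replaces $x_j$ by $x_j/b$ in $F$, which gives a homotopic Fredholm module.
\end{itemize}

\subsection{A trace formula}

In the rest of this section, $d=2m+1$ and $V=\C^N$. We identify $\Z^d$ with a lattice $\Gamma=a_1\Z\times\cdots\times a_d\Z$ in $\R^d$, and put $|\Gamma|=a_1\cdots a_d$.

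Let $\Omega$ be a compact metrizable $\Gamma$-space with an ergodic invariant probability measure, and write $\E$ for the expectation. Let $\mathcal A$ be the algebra of covariant families of operators over $\Omega$ whose entries are continuous and decay exponentially, uniformly on $\Omega$. It has derivations and a trace
\[
(\partial_\mu a)_{xy}=(x-y)_\mu a_{xy},\qquad\tau(a)=|\Gamma|^{-1}\,\E\tr a_{00},
\]
with $\tau\circ\partial_\mu=0$. Prodan and Schulz-Baldes \cite[Theorem 1.1]{PS1} proved that a unitary $u\in\mathcal A$ almost surely satisfies
\begin{equation}\label{PS}
\ind u=\pm\frac{(\pi\ii)^m}{d!!}\sum_{s\in\mathfrak S_d}\operatorname{sgn}(s)\,
\tau(u^{-1}\partial_{s(1)}u\cdots u^{-1}\partial_{s(d)}u),
\end{equation}
where the sign depends only on $d$. The right-hand side does not depend on $a_1,\ldots,a_d$.

Now let $u$ be a single invertible operator of finite propagation. Its \emph{hull} $\Omega$ is the closure of the set of its translates under entrywise convergence. Fix an ergodic invariant probability measure on $\Omega$, and denote the tautological family by $u$ again.

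\begin{lemma}\label{hull}
The family $u$ is invertible in $\mathcal A$. Its index is constant on $\Omega$ and is given by \eqref{PS}.
\end{lemma}

\begin{proof}
Upper and lower bounds for $u^*u$ and $uu^*$ pass to the hull. Expanding $(u^*u)^{-t}$ in a power series shows that $v=u^{-1}$ and $u|u|^{-t}$ belong to $\mathcal A$. Both sides of \eqref{PS} are homotopy invariant, so \eqref{PS} holds for $u$ almost surely. By Calder\'on's formula,
\[
\ind u=\Tr(-F_+[F_+,v][F_+,u])^{m+1}-\Tr(-F_+[F_+,u][F_+,v])^{m+1}.
\]
The entries of these commutators are $O((1+|x|)^{-1}e^{-c|x-y|})$, and each trace contains $d+1$ commutators. So the traces are uniformly convergent series of continuous functions on $\Omega$. The index is constant on the dense set of translates of the given operator, hence on $\Omega$.
\end{proof}

\subsection{Polygons}

A \emph{polygon} is a cyclic sequence $\gamma=(x_0,\ldots,x_{2l+1})$ in $\Gamma$ with $x_0=0$ and $0\le l\le m$. For $u$ as above and $v=u^{-1}$, its \emph{weight} is
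\begin{equation}\label{weight}
W(\gamma)=(-1)^l\binom{m+1}{l+1}\,
\E\tr(v_{x_0x_1}u_{x_1x_2}\cdots v_{x_{2l}x_{2l+1}}u_{x_{2l+1}x_0}).
\end{equation}
The numerical factor is the coefficient of $z^l$ in $\sum_{i=0}^m(1-z)^i$. For a constant complex $2$-form $\beta$ and a constant complex $1$-form $\lambda$ on $\R^d$, put
\[
\beta(\gamma)=\frac12\sum_i\beta(x_i,x_{i+1}),\qquad\lambda(\gamma)=\lambda(x_0-x_{2l+1}).
\]
Thus $\beta(\gamma)$ is the flux of $\beta$ through $\gamma$. The following is a formal version of the generalized St\v reda formula \cite[Chapter 5]{PS2}.

\begin{proposition}\label{polygon}
There is a real number $c_d\ne0$, depending only on $d$, such that
\[
|\Gamma|^{-1}\sum_\gamma W(\gamma)\beta(\gamma)^m\lambda(\gamma)\;dx_1\wedge\cdots\wedge dx_d
=c_d\,\ii^m(\ind u)\,\beta^m\wedge\lambda .
\]
\end{proposition}

\begin{proof}
Define an associative product on $\mathcal A[[\hbar]]$ by
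\[
(a*b)_{xz}=\sum_y e^{\hbar\beta(x-y,y-z)/2}a_{xy}b_{yz}.
\]
Then $\tau$ is still a trace and each $\partial_\mu$ is still a derivation. The $*$-inverse of $u$ agrees modulo $\hbar^{m+1}$ with $v*\sum_{i\le m}(1-u*v)^{*i}$. Define $\omega_\mu$ by $u*\omega_\mu=\partial_\mu u$. Summing over repeated indices, we get
\begin{equation}\label{derivative}
|\Gamma|^{-1}\sum_\gamma W(\gamma)\beta(\gamma)^m\lambda(\gamma)
=-\frac{d^m}{d\hbar^m}\Big|_{\hbar=0}\lambda^\mu\tau(\omega_\mu).
\end{equation}

From now on we omit $*$. Tensor with an exterior algebra on $e_1,\ldots,e_d$, with contractions $\iota_\mu$. Put $\omega=e_\mu\omega_\mu$ and $\nabla=e_\mu\partial_\mu+[\omega,\cdot\,]$, where the commutator is graded. The identity $\partial_\mu\omega_\nu-\partial_\nu\omega_\mu=-[\omega_\mu,\omega_\nu]$ gives
\[
\nabla^2=0,\qquad\nabla\omega=\omega^2,\qquad\nabla\omega_\nu=\partial_\nu\omega .
\]
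Also $\tau\circ\nabla=0$. We claim that for odd $n$,
\begin{equation}\label{Streda}
\frac{d}{d\hbar}\tau(\omega^n)=\frac{1}{4(n+2)}\beta^{\mu\nu}\iota_\nu\iota_\mu\tau(\omega^{n+2}).
\end{equation}
Applying this $m$ times, the proposition follows from \eqref{PS} and \eqref{derivative}.

To prove the claim, put
\[
p_s=\beta^{\mu\nu}\tau(\omega_\mu\omega^s(\nabla\omega_\nu)\omega^{n-1-s}),\qquad
z_s=\beta^{\mu\nu}\tau(\omega_\mu\omega^s\omega_\nu\omega^{n-s}).
\]
The $\hbar$-derivative of $ab$ is $\dot ab+a\dot b+\frac12\beta^{\mu\nu}\partial_\mu a\,\partial_\nu b$. Since $u\omega$ does not depend on $\hbar$, we have $\dot\omega=-\frac12\beta^{\mu\nu}\omega_\mu\partial_\nu\omega$. Hence
\[
\frac{d}{d\hbar}\tau(\omega^n)=-\frac n2p_0+\frac12\sum_{s=0}^{n-2}(n-1-s)\,
\beta^{\mu\nu}\tau((\nabla\omega_\mu)\omega^s(\nabla\omega_\nu)\omega^{n-2-s}).
\]
Integrating by parts, the last contracted trace is $p_s$ for even $s$ and $-p_{s+1}$ for odd $s$. So the right-hand side is $-\frac12\sum_{s\text{ even}}p_s$.

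Next, $\beta^{\mu\nu}\tau(\partial_\nu(\omega_\mu\omega^n))=0$ gives $\sum_sp_s=-z_0=z_n$. For odd $s$, the identity $\beta^{\mu\nu}\tau(\nabla(\omega_\mu\omega^s\omega_\nu\omega^{n-1-s}))=0$ gives $p_s+p_{n-1-s}=z_{s+1}-z_s$. Therefore
\[
\sum_{s\text{ even}}p_s=-\frac12\sum_{s=0}^n(-1)^sz_s
=-\frac{1}{2(n+2)}\beta^{\mu\nu}\iota_\nu\iota_\mu\tau(\omega^{n+2}),
\]
which proves \eqref{Streda}.
\end{proof}

\section{Upper bound for the index}

The goal of this section is Theorem \ref{main 1} (1). Until the last proof, $d=2m+1\ge3$. We first fix a flat connection, then estimate a determinant, and finally compute its large scale limit.

\subsection{A flat connection}

For a matrix valued $1$-form $A$ on a closed oriented $d$-manifold $Y$, put
\[
F_A=dA+A\wedge A,\qquad\CS(A)=\int_0^1\!\!\int_Y\tr(A\wedge F_{tA}^m)\,dt .
\]

\begin{lemma}\label{flat}
There are a closed oriented $d$-manifold $Y$, an orientation preserving immersion $f\colon Y\setminus\{y_*\}\to\R^d$, and an $M_k(\C)$-valued $1$-form $A$ on $Y$, such that $F_A=0$, $A$ vanishes near $y_*$, and $\operatorname{Re}(\ii^m\CS(A))\ne0$.
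\end{lemma}

\begin{proof}
By \cite{Bo}, $\mathrm{SL}_{m+1}(\C)$ has a torsion-free cocompact lattice. The corresponding quotient $M$ of $\mathrm{SL}_{m+1}(\C)/\mathrm{SU}(m+1)$ carries a flat bundle of rank $m+1$ with a tautological Hermitian metric $h$. The Borel form $\tr(h^{-1}dh)^d$ is invariant, hence harmonic. It is non-zero because the corresponding form on $\mathrm{SU}(m+1)$ represents the primitive class of degree $d$. So its class in $H^d(M;\C)$ is non-zero.

By Serre's finiteness theorem, framed bordism agrees rationally with homology. Thus there is a map from a closed connected stably parallelizable $d$-manifold $Y$ to $M$ on which the Borel form has non-zero integral. We may assume that the map is constant near a point $y_*$. The open manifold $Y\setminus\{y_*\}$ is parallelizable, so it immerses in $\R^d$ by \cite{Hi}. We orient $Y$ by this immersion.

The flat bundle pulled back to $Y$ has trivial rational Chern classes. So a direct sum of sufficiently many copies of it is smoothly trivial. Choose a unitary frame which is parallel near $y_*$, and let $A$ be the connection form in this frame. Write $A=A'+A''$, with $A'$ skew-Hermitian and $A''$ Hermitian. Then $A''$ is locally conjugate to $-\frac12h^{-1}dh$, so $\int_Y\tr(A'')^d\ne0$. Flatness gives $F_{A'+sA''}=(s^2-1)(A'')^2$, and the transgression formula yields
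\[
\CS(A)=\CS(A')+\int_0^1(s^2-1)^m\,ds\int_Y\tr(A'')^d .
\]
Taking adjoints shows that the first term lies in $\ii^{m+1}\R$ and the second in $\ii^m\R$.
\end{proof}

We fix these data for each $d$. Let $K$ be the support of $A$, and give $Y\setminus\{y_*\}$ the flat metric induced by $f$. After multiplying $f$ by a constant, every $y\in K$ has a neighborhood which $f$ maps diffeomorphically onto the ball of radius $5$ around $f(y)$. Let $K'$ be the open $2$-neighborhood of $K$.

\subsection{The determinant}

Let $\Gamma$ be as above with all $a_j\le1$, and put $\rho=N/|\Gamma|$. In this and the next subsection, propagation is measured by the Euclidean distance in $\Gamma$. Let $q\ge1$ be an integer, and let $u$ be an operator of propagation $\le1$ with
\begin{equation}\label{almost unitary}
\|1-u^*u\|\le\theta,\qquad\|1-uu^*\|\le\theta,\qquad\text{where }\theta=e^{-q/3}.
\end{equation}
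The operator $v_j=\sum_{i=0}^{j-1}(1-u^*u)^iu^*$ has propagation $\le2j$, and
\begin{equation}\label{Neumann}
\|v_j\|\le8,\qquad\|1-v_ju\|,\ \|1-uv_j\|\le\theta^j,\qquad\|v_{j+1}-v_j\|\le2\theta^j .
\end{equation}
In this subsection, $C$ denotes constants depending only on $d$.

For $L\ge1$, put
\[
\Lambda=\{y\in K'\mid Lf(y)\in\Gamma\},\qquad\text{so that}\qquad N\cdot\#\Lambda\le C\rho L^d .
\]
Let $B$ be an $M_n(\C)$-valued $1$-form supported in $K$. For $y,y'\in\Lambda$ at distance $\le1$, let $g(y,y')$ be the parallel transport of $d+B$ along the segment from $y'$ to $y$. For an operator $a$ of propagation $\le L/2$, define $a^B$ on $\ell^2(\Lambda)\otimes\C^N\otimes\C^n$ by
\[
a^B_{yy'}=a_{Lf(y),Lf(y')}\otimes g(y,y')
\]
for such pairs, and $a^B_{yy'}=0$ for all other pairs. We write $a^0$ when $B=0$.

Let $A_p$ be the flat connection form induced by $A$ on $\Sym^p\C^k$, and let $n_p=\dim\Sym^p\C^k$. Suppose that $0\le p\le(m+1)q$, and that $B=A_p$ or $B=0$. On each of our balls, $g(y,y')=G(y)^{-1}G(y')$ with $\|G^{\pm1}\|\le e^{Cq}$. Splitting the columns of $a^B$ into boundedly many sets of diameter $\le1$, we get
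\begin{equation}\label{norm}
\|a^B\|\le e^{Cq}\|a\| .
\end{equation}
Moreover, if the propagations of $a$ and $b$ add up to at most $L/2$, then $a^Bb^B$ and $(ab)^B$ agree in all rows and columns at distance $<1$ from $K$. Each product below contains a factor supported within distance $1/L$ of $K$, and has total propagation at most $L/2$. So the boundary of $K'$ plays no role, and we may use this multiplicativity.

Put $L_j=10dj$. For $L\ge L_j$ and $B=A_p$, define
\[
T(L,j)=1+v_j^0(u^B-u^0),\qquad D_p(j)=\frac1{n_p}\log|\det T(L_j,j)| .
\]

\begin{lemma}\label{bound}
There is $j_0$, depending only on $d$, such that $|D_p(j)|\le C\rho q$ for all $j\ge j_0$ and $0\le p\le(m+1)q$.
\end{lemma}

\begin{proof}
Let $L_j\le L\le L_{j+1}$, and write $v=v_j$, $T=T(L,j)$ and $\Delta=u^B-u^0$. Call an operator \emph{small} if its norm is at most $e^{Cq}\theta^j$. Only finitely many such constants $C$ occur below. Since $q\ge1$, we can choose $j_0$ so that all small operators have norm $\le e^{-j/4}\le1/2$ for $j\ge j_0$.

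By \eqref{Neumann} and \eqref{norm}, the operator
\[
(1-v^B\Delta)T-1=\big((1-v^Bu^B)v^0-v^B(1-u^0v^0)\big)\Delta
\]
is small. So $T$ is invertible and $\|T^{\pm1}\|\le e^{Cq}$. As $T$ acts on a space of dimension at most $C\rho n_pj^d$, we obtain $|D_p(j_0)|\le C\rho q$.

Next we vary $L$, moving each $y\in\Lambda$ so that $Lf(y)$ stays constant. The velocities $\dot y$ are bounded by $C$. Points entering or leaving $K'$ do not affect $\det T$, because $T-1$ is supported within distance $1/2$ of $K$. The relevant entries of $u^0$ and $v^0$ are constant. By flatness, $\partial_Lu^B=[u^B,\xi]$, where $\xi$ is the diagonal operator with entries $B(\dot y)$. It is supported in $K$, and $\|\xi\|\le Cq$. The identity
\[
Tv^B=v^0-v^0(1-u^Bv^B)+(1-v^0u^0)v^B
\]
shows that $(T^{-1}v^0-v^B)[u^B,\xi]$ is small. Hence, up to the trace of a small operator,
\[
\partial_L\log\det T=\Tr(T^{-1}v^0[u^B,\xi])
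\]
equals $\Tr(v^B[u^B,\xi])=\Tr((v^Bu^B-u^Bv^B)\xi)$. This is itself the trace of a small operator.

Finally, $T(L_{j+1},j)^{-1}T(L_{j+1},j+1)-1$ is small by \eqref{Neumann}. Altogether,
\[
|D_p(j+1)-D_p(j)|\le C\rho j^de^{-j/4}.
\]
Summing over $j\ge j_0$ proves the lemma.
\end{proof}

\subsection{The large scale limit}

Every element of the hull of $u$ satisfies \eqref{almost unitary}. So $D_p(j)$ is a function on the hull, and Lemma \ref{bound} holds at each point. Put $b_i=(-1)^{m+1-i}\binom{m+1}{i}$.

\begin{lemma}\label{limit}
There is $c\ne0$, depending only on $d$, such that
\[
\lim_{j\to\infty}\sum_{i=0}^{m+1}b_i\,\E D_{iq}(j)=c\,q^{m+1}\ind u .
\]
\end{lemma}

\begin{proof}
Let $L=L_j\to\infty$. The implied constants in this proof may depend on $\Gamma$, $N$ and $q$, but they are uniform on the hull and in $t\in[0,1]$. The entries of $v_j$ decay exponentially, uniformly in $j$, and converge to those of $u^{-1}$.

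Fix $p$. For the connection form $B=tA_p$, which need not be flat, put
\[
u_t=u^B,\quad v_t=v_j^B,\quad T_t=1+v_j^0(u_t-u^0),\quad w_t=v_t\sum_{i=0}^m(1-u_tv_t)^i .
\]
By the Schur test, $u_t$ and $v_t$ are bounded, while $u_t-u^0$ and $\dot u_t=\partial_tu_t$ are $O(L^{-1})$. So $T_t=1+O(L^{-1})$, and
\[
n_pD_p(j)=\operatorname{Re}\int_0^1\Tr(T_t^{-1}v_j^0\dot u_t)\,dt .
\]
The holonomy of a triangle differs from $1$ by at most a constant times its area. Also $(1-uv_j)^B=O(L^d\theta^j)$. So, by the Schur test again, $1-u_tv_t$ is $O(L^{-2})$ on vectors supported at distance $<1$ from $K$. From
\[
T_tw_t=v_j^0-v_j^0(1-u_tv_t)^{m+1}+(1-v_j^0u^0)w_t
\]
we get $(T_t^{-1}v_j^0-w_t)\dot u_t=O(L^{-2m-3})$. Since $\#\Lambda=O(L^{2m+1})$, it follows that
\begin{equation}\label{local}
n_pD_p(j)=\operatorname{Re}\int_0^1\Tr(w_t\dot u_t)\,dt+O(L^{-2}).
\end{equation}

We expand this trace over polygons. Define $W_j(\gamma)$ by \eqref{weight} with $v_j$ in place of $v$. Then $W_j(\gamma)\to W(\gamma)$, and $W_j(\gamma)$ decays exponentially in the length $\ell$ of $\gamma$, uniformly in $j$. It vanishes if $\ell>L/2$.

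Let $y\in\Lambda$ be within distance $1/L$ of $K$, and let $\ell\le L/2$. Lift $\gamma$ to the points $y_i$ near $y$ with $f(y_i)=f(y)+x_i/L$. Let $g_t$ be the parallel transport of $d+tA$, and put
\[
h=g_t(y_0,y_1)\cdots g_t(y_{2l+1},y_0),\qquad
Z=g_t(y_{2l+1},y_0)^{-1}\partial_tg_t(y_{2l+1},y_0).
\]
With $\chi_p(g)=n_p^{-1}\tr\Sym^pg$, we have
\begin{equation}\label{expansion}
\frac1{n_p}\E\Tr(w_t\dot u_t)=\sum_y\sum_\gamma W_j(\gamma)\,\frac{d}{ds}\Big|_{s=0}\chi_p(he^{sZ}).
\end{equation}
Write $F_t=F_{tA}$, and evaluate $F_t$ and $A$ at $y$. The usual expansion of parallel transport gives
\[
h=1+L^{-2}F_t(\gamma)+O(\ell^3L^{-3}),\qquad Z=L^{-1}A(\gamma)+O(\ell^2L^{-2}).
\]

For a unit vector $z\in\C^k$, write $\langle X\rangle=\langle Xz,z\rangle$, and let $dz$ be the uniform probability measure on the sphere. Schur's lemma gives $\chi_p(g)=\int\langle g\rangle^p\,dz$, so
\[
\sum_ib_i\chi_{iq}(g)=\int(\langle g\rangle^q-1)^{m+1}\,dz .
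\]
Therefore
\[
\sum_ib_i\frac{d}{ds}\Big|_{s=0}\chi_{iq}(he^{sZ})
=\frac{(m+1)q^{m+1}}{L^d}\int\langle F_t(\gamma)\rangle^m\langle A(\gamma)\rangle\,dz
+O\Big(\frac{\ell^{d+1}}{L^{d+1}}\Big).
\]
Insert this in \eqref{expansion}. The error terms contribute $O(L^{-1})$, and the sum over $y$ becomes a Riemann sum. Proposition \ref{polygon}, applied to $\beta=\langle F_t\rangle$ and $\lambda=\langle A\rangle$, shows that the required limit is the real part of
\[
(m+1)q^{m+1}c_d\,\ii^m(\ind u)\int_0^1\!\!\int_Y\!\int\langle F_t\rangle^m\wedge\langle A\rangle\,dz\,dt .
\]
The integral over $z$ is $1/(k(k+1)\cdots(k+m))$ times a sum, over all permutations of the $m+1$ factors, of the product of the traces along the cycles. Since $F_t=(t^2-t)A^2$ and $\tr A^{2i}=0$ for $i\ge1$, only the $m!$ cycles of length $m+1$ contribute. So the triple integral is a positive constant times $\CS(A)$, and Lemma \ref{flat} completes the proof.
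\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1} (1)]
First let $d$ be odd, and allow $\epsilon\le1/4$. Choose $u$ of propagation $\le r$ with $\|X-u\|\le\epsilon$. Then $u$ is invertible and $\ind u=\ind X$. Take $a_j=1/(r_j\sqrt d)$, so that $u$ has Euclidean propagation $\le1$ and $\rho=d^{d/2}Nr_1\cdots r_d$. Since $2\epsilon+\epsilon^2\le\epsilon^{1/3}$, condition \eqref{almost unitary} holds for $q=\lfloor\log(1/\epsilon)\rfloor\ge1$. Lemmas \ref{bound} and \ref{limit} give
\[
q^{m+1}|\ind X|\le C\rho q ,
\]
as desired.

If $d$ is even, apply the odd case to $S\otimes X+1\otimes(1-X)$ on $\Z^{d+1}$. This operator is within $2\epsilon$ of an operator of propagation $\le(1,r)$, and its index is $\pm\ind X$ by \eqref{product}.
\end{proof}

\section{Periodic insulators}

We now construct periodic insulators which are optimal at a prescribed scale, and prove Theorem \ref{main 1} (2). We also show that these insulators are self-similar, which is the key to Theorem \ref{main 2}.

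\subsection{Compression}

\begin{lemma}\label{compression}
Let $P$ be a projection in the Roe algebra of $\ell^2(\Z^d)\otimes V$ with $\Tr P_{xx}\le\rho$ for all $x$. Suppose that $P$ is within $\epsilon$ of an operator of propagation $\le(1,\ldots,1)$, where $\epsilon$ is sufficiently small in terms of $d$. Then there are subspaces $V_x\subset V$ of dimension $\le2\cdot3^d\rho$, and a projection $p$ in the Roe algebra with range in $\bigoplus_xV_x$, such that $\|P-p\|\le C\sqrt\epsilon$, with $C$ depending only on $d$. If $P$ is translation invariant, so are $(V_x)$ and $p$.
\end{lemma}

\begin{proof}
Let $V_x$ be the spectral subspace of $P_{xx}$ for $(\epsilon,1]$, and let $\chi$ be the indicator function of the cube of $3^d$ sites around $x$. For $\xi\in V_x$,
\[
\|(1-\chi)P\xi\|\le\epsilon\|\xi\|\le\sqrt\epsilon\,\|P\xi\| .
\]
Taking the trace over the subspace $PV_x$ gives $(1-\epsilon)\dim V_x\le\Tr(P\chi P)\le3^d\rho$.

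Let $e$ be the projection onto $\bigoplus_xV_x$. The diagonal entries of the positive operator $(1-e)P(1-e)$ have norm $\le\epsilon$, hence so do all its entries. This operator is within $\epsilon$ of one of propagation $\le(1,\ldots,1)$, so its norm is at most $(2\cdot3^d+1)\epsilon$. Thus $\|P-ePe\|\le C\sqrt\epsilon$. Let $p$ be the spectral projection of $ePe$ for $(1/2,1]$.
\end{proof}

Combining this with Theorem \ref{main 1} (1), we obtain a bound in the continuum.

\begin{corollary}\label{continuum}
Let $d$ be even, and let $P$ be a projection in the Roe algebra of $L^2(\R^d)$ whose trace on every cube of side $r$ is at most $\rho$. If $P$ is within $\epsilon$ of an operator of propagation $\le r$, and $\epsilon$ is sufficiently small in terms of $d$, then $|\ind P|\le C\rho/(\log(1/\epsilon))^m$.
\end{corollary}

\subsection{Local families}

We consider families indexed by $R\in\{4,4^2,4^3,\ldots\}$, and disregard finitely many values of $R$. A \emph{system} on $\Z^n$ is a family of spaces $\ell^2(\Z^n)\otimes\C^{k_R}$ with $k_R=O(R^{\lfloor n/2\rfloor})$. We call $k=(k_R)$ its number of orbitals, and write $1_k$ for its identity operator.

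For bounded families of operators, we write $a\approx b$ if $\|a_R-b_R\|=O(e^{-cR})$ for some $c>0$. A bounded family $a$ of operators between systems is \emph{local} if $a\approx b$ for some family $b$ whose propagation is bounded independently of $R$. If $b$ can be chosen with entries supported in $Z\times Z$, where $Z\subset\Z^n$, we say that $a$ is \emph{concentrated} in $Z$.

Local families are closed under sums, products and adjoints. If $a$ is local and self-adjoint with $a^2\approx a$, then its spectral projection for $(1/2,\infty)$ is $\approx a$.

Local projections $p$ and $p'$ are \emph{equivalent} if $w^*w\approx p$ and $ww^*\approx p'$ for some local $w$. Replacing $w$ by the polar part of $p'wp$, we can make both relations exact. Then $p\oplus0$ and $0\oplus p'$ are conjugate by the local unitary operator
\begin{equation}\label{conjugation}
\begin{pmatrix}1-p&w^*\\ w&1-p'\end{pmatrix}.
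\end{equation}
Let $\mathcal K(\Z^n)$ be the Grothendieck group of equivalence classes of local projections. Let $\Bl_j$ denote blocking by $2$ in the $j$-th direction, and define $\sigma$ by $(\sigma a)_R=a_{4R}$. These operations preserve locality and act on $\mathcal K(\Z^n)$.

Let $P_R$ be the projection of $L^2(\C)$ onto the lowest Landau level, that is, onto the square integrable functions $\phi(z)e^{-\pi R|z|^2/2}$ with $\phi$ entire. Its kernel has modulus $Re^{-\pi R|z-z'|^2/2}$. The compression of $z/|z|$ is a weighted shift with positive weights tending to $1$, so $\ind P_R=\pm1$.

Since $R$ is an integer, the magnetic translations by $1$ and $\ii$ commute. They identify $L^2(\C)$ with $\ell^2(\Z^2)\otimes L^2([0,1]^2)$ so that $P_R$ is translation invariant. Lemma \ref{compression} applies with $\rho=R$ and $\epsilon=2e^{-\pi R/2}$. It gives a translation invariant local projection $p\approx P$ on a system on $\Z^2$, with $\ind p_R=\pm1$. The symbol of $p_R$ is continuous, so $\nu_R=\tr(p_R)_{00}$ is an integer. Put
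\[
\kappa=[p]-[1_\nu]\in\mathcal K(\Z^2).
\]

\subsection{Self-similarity}

We show that $\kappa$ is invariant under blocking by cutting a projection into bounded pieces. In the next lemma, $\chi$ is the indicator function of $\{x_j<0\}$, and a \emph{strip} is a set $\{|x_j|\le C\}$. An infinite sum of translates of a concentrated family is always formed from the translates of one approximant with the stated support. These supports have bounded overlap, so such sums respect $\approx$.

\begin{lemma}\label{cut}
Let $Q$ be a local projection invariant under translation in the $j$-th direction. Let $\Pi\le Q$ be a projection such that $\Pi-\chi Q$ is concentrated in a strip. For a sufficiently large integer $L$, let $\Pi_i$ be the translate of $\Pi$ by $iL$ in this direction. Then the operators $Q_i=\Pi_{i+1}-\Pi_i$ are translates of a family concentrated in a strip, and
\[
Q_iQ_{i'}\approx\delta_{ii'}Q_i,\qquad\sum_iQ_i\approx Q .
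\]
\end{lemma}

\begin{proof}
The first assertion is clear. Let $i<i'$, and let $\chi'$ be the indicator function of $\{x_j<iL+L/2\}$. For large $L$, we have $\Pi_i\approx\Pi_i\chi'$ and $\chi'\Pi_{i'}\approx\chi'Q$. So $\Pi_i\Pi_{i'}\approx\Pi_i$, which gives the first relation. By locality and periodicity, it suffices to check the second relation on vectors supported in $\{0\le x_j<L\}$. There only boundedly many terms contribute, and the sum telescopes to $Q$.
\end{proof}

\begin{proposition}\label{invariant}
$\Bl_1\kappa=\Bl_2\kappa=\sigma\kappa=\kappa$.
\end{proposition}

\begin{proof}
Let $H$ be the system of $p$, with $k$ orbitals. Consider the translation invariant local projection $Q=p\oplus\Bl_1(1-p)$ on $H\oplus\Bl_1H$. We show that $Q$ is equivalent to $1_{2k-\nu}$.

The systems $H$ and $\Bl_1H$ have the same underlying Hilbert spaces. So $J\xi=(p\xi,(1-p)\xi)$ defines an isometry from $H$ onto the range of $Q$, though not a local one. Let $\chi$ be the indicator function of $\{x_1<0\}$, and put $\Pi=J\chi J^*$. The only non-zero blocks of $\Pi-Q\chi Q$ are $p\chi(1-p)$ and its adjoint. They are concentrated in a strip, and on a strip the positions in $H$ and in $\Bl_1H$ differ by a bounded amount. Hence Lemma \ref{cut} applies. Let $Q'\approx Q_0$ be the resulting spectral projection. It is concentrated in a strip $\{|x_1|\le C\}$, and is translation invariant in the second direction.

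Now let $\chi$ be the indicator function of $\{x_2<0\}$. Put $h=Q'\chi Q'$, and let $\Pi'\le Q'$ be its spectral projection for $(1/2,1]$. The family
\[
h-h^2=Q'\chi Q'(1-\chi)Q'
\]
is concentrated in a bounded set. We have $\Pi'-h=\psi(h)(h-h^2)=(h-h^2)\psi(h)$ for a function $\psi$ with $|\psi|\le2$. So $\Pi'-h$ is concentrated in the same set, and Lemma \ref{cut} applies again.

We obtain a projection $b$, which we may take to be supported in a bounded set, whose translates by a lattice $L\Z\times L'\Z$ satisfy
\[
b_xb_{x'}\approx\delta_{xx'}b_x,\qquad\sum_xb_x\approx Q .
\]
Taking traces over a fundamental domain shows that the integers $\rank b$ and $LL'(2k-\nu)$ differ by $O(Re^{-cR})$. So they are equal for large $R$. Identify the range of $b$ with an $L\times L'$ box in a system with $2k-\nu$ orbitals. Then $\xi\mapsto(b_x\xi)_x$ is an equivalence from $Q$ to $1_{2k-\nu}$.

Thus $[p]+[1_{2k}]-[\Bl_1p]=[1_{2k-\nu}]$, that is, $\Bl_1\kappa=\kappa$. The same argument applies to $\Bl_2$.

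Finally, dilation by $2$ identifies $\sigma P$ with $\Bl_1\Bl_2P$ by a unitary operator of propagation zero. Under this identification, $\sigma p\approx\Bl_1\Bl_2p$. So these projections are equivalent, and comparing traces as above gives $\nu_{4R}=4\nu_R$. Hence $\sigma\kappa=\Bl_1\Bl_2\kappa=\kappa$.
\end{proof}

Expanding the tensor power, write
\[
\kappa^{\otimes m}=[p^+]-[p^-]\in\mathcal K(\Z^{2m}),
\]
where $p^\pm$ are direct sums of tensor products of copies of $p$ and $1_\nu$. This class is fixed by $\sigma$ and by every $\Bl_j$. For a projection $e$, put $U(e)=-S\otimes e+1\otimes(1-e)$. Define
\begin{equation}\label{model}
X=\begin{cases}
p^+\oplus(1-p^-)&d=2m,\\
U(p^+)\oplus U(p^-)^*&d=2m+1.
\end{cases}
\end{equation}
This is a local family of translation invariant insulators on $\Z^d$ with $O(R^m)$ orbitals. By \eqref{product}, $\ind X_R=\pm1$.

\begin{proof}[Proof of Theorem \ref{main 1} (2)]
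There is $r_0$, depending only on $d$, such that $X_R$ is within $\epsilon$ of an operator of propagation $\le(r_0,\ldots,r_0)$ for some $R\le C\log(1/\epsilon)$. Block $\ell^2(\Z^d)\otimes\C^N$ into boxes with sides $\lfloor r_j/(r_0+1)\rfloor$. Then propagation $\le(r_0,\ldots,r_0)$ after blocking implies propagation $\le r$ before blocking. Each box contains at least $cNr_1\cdots r_d$ orbitals, with $c>0$ depending only on $d$. If the constant in the theorem is large enough, there is room for the required number of copies of $X_R$, or of its adjoint or complement. Extend their direct sum by the identity.
\end{proof}

\subsection{Decay of periodic operators}

The period of the operators just constructed grows with $r$. The next proposition shows that this is unavoidable in odd dimensions. In even dimensions, its analogue follows from Theorem \ref{main 1} (1) without periodicity.

\begin{proposition}\label{periodic}
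Let $d\ge3$ be odd, and let $U$ be a periodic unitary operator with $\|U_{xy}\|=O(e^{-c|x-y|^2})$ for every $c>0$. Then $\ind U=0$.
\end{proposition}

\begin{proof}
After blocking, $U$ is translation invariant. Its symbol extends to a holomorphic map $\widehat U\colon(\C/2\pi\Z)^d\to\mathrm{GL}_N(\C)$, whose inverse is the symbol of $U^*$, and $\log\|\widehat U(x+\ii y)\|\le o(|y|^2)$. Let $\phi$ be the product of the leading principal minors of $\widehat U(0)^{-1}\widehat U$. The average $\Phi(y)$ of $\log|\phi(x+\ii y)|$ over $x$ is convex, so $|\Phi(y)|=o(|y|^2)$. Testing against a rescaled bump function shows that the Laplacian of $\Phi$ has mass $o(t^d)$ on the ball of radius $t$.

By Lelong's inequality, the Laplacian of $\log|\phi|$ has mass bounded below on the unit ball around any zero of $\phi$. Hence $\phi$ has no zero on some torus $\{\operatorname{Im}z=y\}$. Gaussian elimination on this torus deforms $\widehat U$ to a map into the diagonal matrices. The winding number of degree $d\ge3$ of such a map is zero, and by \eqref{PS} it equals $\pm\ind U$.
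\end{proof}

\section{Proof of Theorem \ref{main 2}}

We join the operators $X_R$ of \eqref{model} at all scales. The main step is to pass from one scale to the next by operators which are exactly unitary and have exactly finite propagation.

\subsection{Reflections}

A \emph{reflection} is a family $1-2VV^*$, where $V$ is a local isometry from one system on $\Z^d$ to another.

\begin{lemma}\label{truncation}
After adding the identity of a further system as a direct summand, every reflection is $\approx$ a family of unitary operators of bounded propagation.
\end{lemma}

\begin{proof}
Choose $V'\approx V$ of bounded propagation, and put $D=V'^*V'-1$ and $\eta=\|D\|$. Join two sites if their distance is within the propagation bound of $D$. This graph has bounded degree, so its edges split into boundedly many matchings. Hence $D=D_1+\cdots+D_n$, with $n$ independent of $R$, where $D_1$ is the diagonal part and each other $D_i$ is supported on a matching. Each $D_i$ is self-adjoint of norm $\le\eta$, so $(\eta-D_i)^{1/2}$ is defined and has bounded propagation. The column
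\[
V''=(1+n\eta)^{-1/2}\big(V',(\eta-D_1)^{1/2},\ldots,(\eta-D_n)^{1/2}\big)
\]
is an isometry of bounded propagation, and $V''\approx(V,0,\ldots,0)$. Take $1-2V''V''^*$.
\end{proof}

A conjugate of a reflection by a local unitary operator is a reflection. Moreover, for every local unitary operator $a$,
\begin{equation}\label{Whitehead}
a\oplus a^*=\begin{pmatrix}0&a\\ a^*&0\end{pmatrix}\begin{pmatrix}0&1\\ 1&0\end{pmatrix}
\end{equation}
is a product of two reflections. Consider local unitary operators on $\Z^d$, up to adding identity summands and multiplying by finitely many reflections. By \eqref{Whitehead} and the usual proof of Whitehead's lemma, they form an abelian group $\mathcal K_1$ in which product and direct sum agree.

For an even integer $M\ge CR^m$, with $C$ large, we extend $X_R$ to an insulator $X_R[M]$ with $M$ orbitals. If $d$ is odd, we add the identity. If $d$ is even, we add a constant projection of propagation zero and of rank $M/2-k^-_R$ per site, where $k^-$ is the number of orbitals of the system of $p^-$. For $a\in\Z_{\ge0}^d$, put $\Bl^a=\Bl_1^{a_1}\cdots\Bl_d^{a_d}$ and $|a|=\sum_ja_j$.

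\begin{proposition}\label{step}
For each $a\in\Z_{\ge0}^d$, there are $C,c>0$ with the following property. For $R\ge C$ and every even $M\ge CR^m$, there are unitary operators $E,E'$ of propagation $\le(C,\ldots,C)$ such that
\[
\big\|\Bl^a(X_R[M])-E\,X_{4R}[2^{|a|}M]\,E'\big\|\le Ce^{-cR},
\]
and $E'=E^*$ if $d$ is even.
\end{proposition}

\begin{proof}
Let $d$ be odd. By \eqref{conjugation}, $e\mapsto U(e)$ induces a homomorphism $\mathcal K(\Z^{2m})\to\mathcal K_1$. It sends $\kappa^{\otimes m}$ to $[X]$, and it commutes with $\sigma$ and with blocking in the directions of $\Z^{2m}$. Blocking in the direction of $S$ turns $-S$ into
\[
\begin{pmatrix}0&-1\\ -S&0\end{pmatrix}=I\begin{pmatrix}-S&0\\ 0&1\end{pmatrix},
\qquad I=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}.
\]
So it turns $U(e)$ into $(I\otimes e+1\otimes(1-e))(U(e)\oplus1)$. Since $I$ is conjugate to $\operatorname{diag}(\ii,-\ii)$, the first factor is trivial in $\mathcal K_1$ by \eqref{Whitehead}. Thus $[\Bl^aX]=[X]=[\sigma X]$. That is,
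\[
\Bl^aX\oplus1=E(\sigma X\oplus1)
\]
for a finite product $E$ of reflections.

Let $d$ be even. Then $[X]=\kappa^{\otimes m}+[1_{k^-}]$. Since $e\oplus(1-e)$ is equivalent to an identity for every local projection $e$, the projections $\Bl^aX\oplus1_s$ and $\sigma X\oplus1_{s'}$ are equivalent for some $s,s'=O(R^m)$ with
\begin{equation}\label{ranks}
2^{|a|}k^-_R+s_R=k^-_{4R}+s'_R .
\end{equation}
By \eqref{conjugation} and \eqref{Whitehead}, they become conjugate by a product $E$ of two reflections after adding zero summands.

In both cases, apply Lemma \ref{truncation} to the factors of $E$. The resulting approximate relation involves $O(R^m)$ orbitals, and does not depend on $M$. For $M\ge CR^m$, all the summands it requires are available in $\Bl^a(X_R[M])$, and we let $E$ act as the identity on the remaining orbitals. In the even case, \eqref{ranks} shows that the constant summand which then accompanies $X_{4R}$ has rank $2^{|a|}M/2-k^-_{4R}$, as required. Finally, a reordering of the orbitals is absorbed into $E$ and $E'$.
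\end{proof}

\subsection{Proof of Theorem \ref{main 2}}

\begin{proof}
Suppose that $\sum_j1/\alpha_j<m$, and consider an $\alpha$-local insulator. By the Schur test, it is within $Ce^{-cR}$ of its truncation to propagation $(R^{1/\alpha_1},\ldots,R^{1/\alpha_d})$. By Theorem \ref{main 1} (1), its index is $O(R^{\sum_j1/\alpha_j-m})$ as $R\to\infty$, and hence is zero.

For the converse, increasing the $\alpha_j$, we may assume that $\sum_j1/\alpha_j=m$. Put
\[
R_k=4^k,\qquad r^{(k)}_j=2^{\lfloor2k/\alpha_j\rfloor},\qquad M_k=Nr^{(k)}_1\cdots r^{(k)}_d .
\]
Then $M_k\ge2^{-d}NR_k^m$. The ratios $r^{(k+1)}_j/r^{(k)}_j$ are powers of $2$ which take only finitely many values. So we can fix an even $N$ and an integer $k_0$ such that Proposition \ref{step} applies to $R_k$, $M_k$ and these ratios for all $k\ge k_0$, with uniform constants.

Block $\ell^2(\Z^d)\otimes\C^N$ into boxes with sides $r^{(k)}$, and let $Y_k$ be the operator which becomes $X_{R_k}[M_k]$ after this blocking. All the $Y_k$ act on the same Hilbert space. Proposition \ref{step} gives unitary operators $E_k,E_k'$ of propagation $\le Cr^{(k)}$ with
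\[
\|Y_k-E_kY_{k+1}E_k'\|\le Ce^{-cR_k}.
\]
Define insulators
\[
G_k=E_{k_0}\cdots E_{k-1}\,Y_k\,E'_{k-1}\cdots E'_{k_0}.
\]
Then $\|G_k-G_{k+1}\|\le Ce^{-cR_k}$. So $G_k$ converges to an insulator $G$, and $\|G-G_k\|\le Ce^{-cR_k}$. If $k_0$ is large, then $\|G-Y_{k_0}\|<1$, and therefore $\ind G=\pm1$.

The operator $Y_k$ is within $Ce^{-cR_k}$ of an operator of propagation $\le Cr^{(k)}$. Since $\sum_{i\le k}r^{(i)}_j\le Cr^{(k)}_j$, the same holds for $G_k$ and for $G$, with larger constants. Thus
\[
\|G_{xy}\|\le Ce^{-cR_k}\quad\text{whenever}\quad|x_j-y_j|>Cr^{(k)}_j\text{ for some }j .
\]
For $x$ and $y$ far apart, take the largest $k$ for which this condition holds. Then $|x_j-y_j|\le Cr_j^{(k+1)}$ for all $j$, so $\sum_j|x_j-y_j|^{\alpha_j}\le C'R_k$. Hence $G$ is $\alpha$-local.

Direct sums of copies of $G$, and of $G^*$ or $1-G$, realize every integer as an index. Undoing a blocking in the first direction moves such a sum to $\ell^2(\Z^d)$, and preserves both $\alpha$-locality and the index.
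\end{proof}

\begin{thebibliography}{GNVW}

\bibitem[BK]{BK} R. Bezrukavnikov and A. Kapustin, \emph{Localization properties of Chern insulators}, Arnold Math. J. \textbf{5} (2019), 15--21.

\bibitem[Bo]{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[CMST]{CMST} L. Chen, T. Mazaheri, A. Seidel and X. Tang, \emph{The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models}, J. Phys. A \textbf{47} (2014), 152001.

\bibitem[FH]{FH} M. Freedman and M. B. Hastings, \emph{Classification of quantum cellular automata}, Comm. Math. Phys. \textbf{376} (2020), 1171--1222.

\bibitem[GS]{GS} I. M. Gelfand and G. E. Shilov, \emph{Generalized Functions}, Vol. 2, Academic Press, 1968.

\bibitem[GJK]{GJK} M. Golterman, K. Jansen and D. B. Kaplan, \emph{Chern--Simons currents and chiral fermions on the lattice}, Phys. Lett. B \textbf{301} (1993), 219--223.

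\bibitem[GNVW]{GNVW} D. Gross, V. Nesme, H. Vogts and R. F. Werner, \emph{Index theory of one dimensional quantum walks and cellular automata}, Comm. Math. Phys. \textbf{310} (2012), 419--454.

\bibitem[Ha]{Ha} M. B. Hastings, \emph{Classifying quantum phases with the Kirby torus trick}, Phys. Rev. B \textbf{88} (2013), 165114.

\bibitem[HR]{HR} N. Higson and J. Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem[Hi]{Hi} M. W. Hirsch, \emph{On imbedding differentiable manifolds in euclidean space}, Ann. of Math. \textbf{73} (1961), 566--571.

\bibitem[JGQ]{JGQ} C.-M. Jian, Z.-C. Gu and X.-L. Qi, \emph{Momentum-space instantons and maximally localized flat-band topological Hamiltonians}, Phys. Status Solidi RRL \textbf{7} (2013), 154--156.

\bibitem[KF]{KF} A. Kapustin and L. Fidkowski, \emph{Local commuting projector Hamiltonians and the quantum Hall effect}, Comm. Math. Phys. \textbf{373} (2020), 763--769.

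\bibitem[KKT1]{KKT1} T. Kato, D. Kishimoto and M. Tsutaya, \emph{Homotopy type of the space of finite propagation unitary operators on $\Z$}, arXiv:2007.06787.

\bibitem[KKT2]{KKT2} T. Kato, D. Kishimoto and M. Tsutaya, \emph{Homotopy type of the unitary group of the uniform Roe algebra on $\Z^n$}, arXiv:2102.00606.

\bibitem[M\"u]{Mu} W. M\"uller, \emph{The asymptotics of the Ray--Singer analytic torsion of hyperbolic $3$-manifolds}, in: Metric and Differential Geometry, Progr. Math. \textbf{297}, Birkh\"auser, 2012, 317--352.

\bibitem[OY]{OY} H. Oyono-Oyono and G. Yu, \emph{On quantitative operator $K$-theory}, Ann. Inst. Fourier \textbf{65} (2015), 605--674.

\bibitem[PS1]{PS1} E. Prodan and H. Schulz-Baldes, \emph{Non-commutative odd Chern numbers and topological phases of disordered chiral systems}, J. Funct. Anal. \textbf{271} (2016), 1150--1176.

\bibitem[PS2]{PS2} E. Prodan and H. Schulz-Baldes, \emph{Bulk and Boundary Invariants for Complex Topological Insulators}, Springer, 2016.

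\bibitem[Re]{Re} N. Read, \emph{Compactly supported Wannier functions and algebraic $K$-theory}, Phys. Rev. B \textbf{95} (2017), 115309.

\bibitem[SR]{SR} P. Sathe and R. Roy, \emph{Topological triviality of flat Hamiltonians}, arXiv:2309.06487.

\bibitem[SM]{SM} B. Swingle and J. McGreevy, \emph{Renormalization group constructions of topological quantum liquids and beyond}, Phys. Rev. B \textbf{93} (2016), 045127.

\end{thebibliography}

\end{document}
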